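# Complete families of parity and time reversal symmetry breaking solitons for a nonlocal KP system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Alice-Bob Kadomtsev-Petviashvili (ABKP) system has a known one-parameter family of symmetry breaking solutions over each invariant multi-soliton. We determine all bounded symmetry breaking solutions over these solitons that are quotients of exponential polynomials. Over $N$ parallel solitons there are $\lceil N/2\rceil$ independent kinks and a continuum of oscillatory waves, all explicit. Over every non-parallel regular line-soliton solution, resonant or not, the known kink is the only one, up to a function of time. We also prove that a single soliton carries bounded symmetry breaking waves of every transverse wave number. They are never meromorphic, and for KPI they are exponentially localized across the soliton. A continuum of symmetry breaking cnoidal waves is given as well.

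## I. Introduction

Much of the current work on nonlocal nonlinear waves goes back to the equation of Ablowitz and Musslimani [1],
$$iA_t+A_{xx}\pm A^2B=0,\qquad B=A^*(-x,t).\tag{1}$$
Lou's Alice-Bob (AB) systems [2] couple a field in the same manner to its image under shifted parity $\hat P_s$ and delayed time reversal $\hat T_d$. Their invariant solutions come from local equations, so the effect of nonlocality appears in the solutions that break the symmetry.

Wu and Lou [3] studied the ABKP system
$$\Big[A_t+A_{xxx}+\tfrac32(A+B)(B_x+3A_x)\Big]_x+\sigma^2A_{yy}=0,\qquad B=\hat fA=A(x_0-x,\,y_0-y,\,t_0-t),\tag{2}$$
where $\hat f=\hat P_s^y\hat P_s^x\hat T_d$. For an invariant $N$-soliton tau function $F$ they found the symmetry breaking solutions
$$A=(\ln F)_{xx}+a(\ln F)_x .\tag{3}$$
They raised the problem of finding more general ones. Over one soliton and over a cnoidal wave they separated variables, and solved the case where the separation constants vanish.

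Other reflections were considered by Lou [4], who reported finding no $\hat P^y$ breaking multi-solitons. Solitons, breathers and lumps of related ABKP equations were constructed in [5,6]. In [7] the form (3) was used for an extension of (2), which was reported to fail the Painlevé test. These works construct particular solutions, and we know of no completeness result.

For the KdV reduction, a triangular Lax pair is given in [2], and the modes over one soliton were found by Jia and Lou [8]. The linear equation of that reduction also governs the fermion field of the supersymmetric KdV equation, whose multi-solitons are known [9]. The constructions in Sections IV A and IV D rest on this known one-dimensional integrability. Soliton graphs are taken from [10].

In this paper we enlarge (3) to the family (14) and prove that the resulting list is complete among bounded quotients of exponential polynomials (Theorem 2). This holds for all $N$ and both signs of $\sigma^2$, with no genericity assumption. We also treat the nonzero transverse separation constants left open in [3] (Lemma 2 and Theorem 1).

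## II. The ABKP system

Let $\sigma^2$ be real and nonzero, and shift the origin so that $x_0=y_0=t_0=0$. Write $A=w+s$ with $\hat fw=w$ and $\hat fs=-s$. As in [3,4], the even and odd parts of (2) are
$$(w_t+w_{xxx}+12ww_x)_x+\sigma^2w_{yy}=0,\tag{4}$$
$$(s_t+s_{xxx}+6ws_x)_x+\sigma^2s_{yy}=0.\tag{5}$$
So we need the odd solutions of (5) over an even KP solution $w$. Equation (5) is not the linearization of (4), so the symmetries of the KP equation do not supply them.

Any function $b(t)$ solves (5). For real $\rho$, both equations keep their form in the variables $(X,Y,t)$, where
$$X=x+\rho y-\sigma^2\rho^2t,\qquad Y=y-2\sigma^2\rho t.\tag{6}$$

An *exponential polynomial* is a finite sum of terms $\Pi(x,y,t)e^{kx+ly+\omega t}$, with $\Pi$ a polynomial and $k,l,\omega$ complex. A function is of *Hirota type* if it is a quotient of two exponential polynomials. No restriction is put on the denominator, the exponents or the number of terms. *Bounded* means bounded on $\mathbb R^3$.

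We use the following standard consequence of almost periodicity.

**(E)** Suppose an exponential polynomial in one variable satisfies $\limsup_{R\to+\infty}|g(R)|\le M$. Then its terms whose exponents have nonnegative real part form a trigonometric polynomial. This trigonometric polynomial is bounded by $M$ on $\mathbb R$, and so is each of its coefficients.

## III. $\hat P_s^y\hat P_s^x\hat T_d$ invariant multi-soliton solutions

### A. Line-soliton backgrounds

We call $w=(\ln F)_{xx}$ a *line-soliton background* if:

- $F$ is a sum of at least two real exponentials $e^{kx+ly+\omega t}$ with positive coefficients;
- the largest value $k_{\max}$ of $k$ occurs in only one term;
- $F$ satisfies
$$(D_xD_t+D_x^4+\sigma^2D_y^2)F\cdot F=0.\tag{7}$$

The background is *non-parallel* if the points $(k,l)$ are not collinear.

This class contains the regular resonant webs of [10]. It also contains the invariant $N$-solitons of [2,3],
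$$F=\sum_{\nu\in\{\pm1\}^N}K_\nu\exp\Big(\frac12\sum_j\nu_j\Big[k_jx+l_jy-\frac{k_j^4+\sigma^2l_j^2}{k_j}t\Big]\Big),\tag{8}$$
$$K_\nu=\prod_{i>j}\sqrt{3k_i^2k_j^2(k_i-\nu_i\nu_jk_j)^2-\sigma^2(l_ik_j-k_il_j)^2},$$
when $k_j,l_j$ are real and the $K_\nu$ are positive up to a common factor. These are non-parallel unless all the ratios $l_j/k_j$ agree.

With $q=\ln F$, equation (7) reads $q_{xt}+q_{xxxx}+6q_{xx}^2+\sigma^2q_{yy}=0$. Its $x$ derivative shows that the bounded function $s=(\ln F)_x$ solves (5), which is (3).

### B. The soliton graph

Let $\mathbf v=(v_1,v_2,1)$. For a nonzero exponential polynomial $G$ put
$$h_G(\mathbf v)=\max\operatorname{Re}(kv_1+lv_2+\omega),$$
where the maximum runs over the terms of $G$. Let $G_{\mathbf v}$ be the sum of the terms attaining it. The function $h_G$ is convex and piecewise affine. The corner locus of $h_F$ is a graph which divides the $(v_1,v_2)$ plane into convex cells.

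Let $\mathbf v$ be interior to an edge lying on the line $kv_1+lv_2+\omega=0$. Then $F_{\mathbf v}$ is an exponential times $\varphi(kx+ly+\omega t)$, where $\varphi$ is a positive sum of at least two exponentials. The terms of highest weight in (7) show that $F_{\mathbf v}$ also solves (7). Hence $u=(\ln\varphi)''$, which is positive and decays at both ends, satisfies
$$k^4(u''+6u^2)+(k\omega+\sigma^2l^2)u=0.$$
It follows that $k\ne0$ and that $u$ is the homoclinic solution. Thus $F_{\mathbf v}$ is an exponential times $\cosh\xi$, where, with $\rho=l/k$ in (6),
$$\xi=\kappa X-4\kappa^3t+\xi_0,\qquad\kappa>0,\qquad(\ln F_{\mathbf v})_{xx}=\kappa^2\operatorname{sech}^2\xi.\tag{9}$$
Each edge therefore carries a single soliton, whose slope we call $\rho$.

## IV. $\hat P_s^y\hat P_s^x\hat T_d$ symmetry breaking solutions

### A. Symmetry breaking parallel multi-solitons

Let $w=w(X,t)$, and let $\psi$ solve the KdV Lax pair
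$$\psi_{XX}=(z^2-2w)\psi,\qquad\psi_t=2w_X\psi-4(w+z^2)\psi_X.\tag{10}$$
Put $\theta(z)=zX-4z^3t$.

**Lemma 1.** *The functions $s=\psi e^{\pm\theta(z)}$ solve (5).*

*Proof.* Since (10) is even in $z$, it suffices to take the upper sign. Then
$$e^{-\theta}(s_t+s_{XXX}+6ws_X)=\big[\psi_t+\psi_{XXX}+(3z^2+6w)\psi_X\big]+3z\big[\psi_{XX}+(2w-z^2)\psi\big].$$
Both brackets vanish by (10). ∎

In (8) take $k_j=2\kappa_j$ and $l_j=\rho k_j$, with $0<\kappa_1<\dots<\kappa_N$. Up to a constant factor,
$$F=\sum_\nu E_\nu,\qquad E_\nu=\prod_{i<j}(\kappa_j-\nu_i\nu_j\kappa_i)\,\exp\sum_j\nu_j\theta(\kappa_j).\tag{11}$$
By the Vandermonde formula, $F$ is the Wronskian of the functions $f_j=e^{\theta(\kappa_j)}+(-1)^{j-1}e^{-\theta(\kappa_j)}$. The Darboux-Crum theorem [11] states that
$$\psi=\frac{W(f_1,\dots,f_N,e^{\theta(z)})}{W(f_1,\dots,f_N)}=\chi(z)e^{\theta(z)},\qquad\chi(z)=\frac1F\sum_\nu E_\nu\prod_j(z-\nu_j\kappa_j),$$
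solves (10) with $w=(\ln F)_{XX}$.

By Lemma 1, $\chi(z)$ solves (5) for every $z$. Its coefficients in $z$ give the bounded solutions
$$s_n=\frac1F\sum_\nu e_n(\nu_1\kappa_1,\dots,\nu_N\kappa_N)E_\nu,\qquad\hat fs_n=(-1)^ns_n,\qquad0\le n\le N,\tag{12}$$
where $e_n$ is the elementary symmetric polynomial. In particular $s_0=1$ and $s_1=(\ln F)_x$.

The $s_n$ are linearly independent. Indeed, as $t\to+\infty$ in the $N+1$ regions cut out by the solitons, $\chi$ tends to
$$\prod_{i\le j}(z-\kappa_i)\prod_{i>j}(z+\kappa_i),\qquad0\le j\le N.$$
Evaluating a linear relation among these polynomials at $\kappa_1,\kappa_2,\dots$ in turn shows that it is trivial. So the matrix of limiting values of the $s_n$ is invertible.

The other sign in Lemma 1, with $z=ik$ and real $k\neq0$, gives the bounded solutions
$$R_k=e^{2i(kX+4k^3t)}\sum_{n=0}^N(i/k)^ns_n,\qquad\hat fR_k=R_{-k}=\overline{R_k}.\tag{13}$$
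Keeping the odd parts, we obtain the solutions
$$\boxed{A=(\ln F)_{xx}+\sum_{n\ \mathrm{odd}}a_ns_n+\sum_{k>0}c_k\operatorname{Im}R_k+b(t)}\tag{14}$$
of (2). The constants $a_n,c_k$ are arbitrary, the second sum is finite, and $b$ is odd. The family (3) is the case where only $a_1$ is nonzero. The first additional kink is $s_3$, which appears at $N=3$.

### B. Symmetry breaking single solitons with transverse dependence

Over the soliton (9), the substitution $s=e^{\beta\kappa^3t+\eta Y}S(\xi)$ reduces (5) to
$$P(\partial_\xi)S+6(\operatorname{sech}^2\xi\,S')'=0,\qquad P(\mu)=\mu^4-4\mu^2+\beta\mu+\alpha,\qquad\alpha=\sigma^2\eta^2/\kappa^4.\tag{15}$$
This is the separated equation of [3], differentiated and rescaled. We allow complex $\alpha$ and $\beta$.

In the variable $e^{2\xi}$, the ends $\xi=\pm\infty$ are regular singular points. So each solution has convergent expansions there in terms $\xi^re^{\mu\xi}$. Let $\mu_+(S)$ be the largest $\operatorname{Re}\mu$ occurring at $+\infty$, and $\mu_-(S)$ the smallest occurring at $-\infty$. A bounded solution has $\mu_+\le0\le\mu_-$.

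**Lemma 2.** *Let $S\not\equiv0$ solve (15) and be meromorphic in $\mathbb C$.*

*(i) If $\alpha\ne0$, then $\mu_-<0<\mu_+$.*

*(ii) If $\mu_+<\mu_-$, then $\alpha=\beta=0$ and $S$ is a multiple of $1+\tanh\xi$ or of $1-\tanh\xi$.*

*Proof.* (i) Let $\phi=\xi-\xi_*$, where $\cosh\xi_*=0$. Then $6\operatorname{sech}^2\xi-4=-6\phi^{-2}-2+O(\phi^2)$ is even in $\phi$. The indicial roots are $-1,0,3,4$, so $S=\sum_{r\ge-1}a_r\phi^r$. The orders $\phi^{-3},\dots,\phi^0$ of (15) give
$$3a_1=a_{-1},\qquad12a_2=\beta a_{-1},\qquad\alpha a_{-1}=0,\qquad\alpha a_0=4a_2-\beta a_1.$$
Hence $S$ is entire and vanishes to at least third order at every zero of $\cosh\xi$.

Suppose that $\mu_+\le0$, or that $\mu_-\ge0$. The meromorphic solutions with the chosen property form a finite-dimensional space invariant under $\xi\to\xi+i\pi$. Replace $S$ by an eigenvector of this shift. It is then an exponential times a function of $e^{2\xi}$ that is holomorphic on $\mathbb C\setminus\{0\}$ and has at most power growth at $0$ and $\infty$. Therefore
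$$S=\sum_{j=0}^nS_je^{\mu_j\xi},\qquad\mu_j=\lambda+2j-n,\qquad S_0S_n\neq0,\qquad n\ge3,\qquad|\operatorname{Re}\lambda|\ge n.$$

Since $S'$ vanishes to second order at the zeros of $\cosh\xi$, we can write
$$\operatorname{sech}^2\xi\,S'=\sum_{j=1}^{n-1}g_je^{\mu_j\xi}\not\equiv0.$$
Set $g_j=0$ for all other $j$. Then
$$4\mu_jS_j=g_{j-1}+2g_j+g_{j+1},\qquad P(\mu_j)S_j+6\mu_jg_j=0.$$
The cases $j=0,n$ give $P(\lambda\pm n)=0$. Comparing the coefficients of $\mu^3$ and $\mu^2$ yields
$$P(\mu)=\big[(\mu-\lambda)^2-n^2\big]Q(\mu),\qquad Q(\mu)=\mu^2+2\lambda\mu+3\lambda^2+n^2-4.$$
Eliminating $S_j$, we get
$$j(n-j)\,Q(\mu_j)\,(g_{j-1}+2g_j+g_{j+1})=6\mu_j^2g_j,\qquad0<j<n.\tag{16}$$

Choose $j$ where $|g_j|/[j(n-j)]$ takes its maximum $M>0$. Because
$$(j-1)(n-j+1)+(j+1)(n-j-1)=2j(n-j)-2,$$
we have $|g_{j-1}+2g_j+g_{j+1}|\ge2M$. So (16) implies $|Q(\mu_j)|\le3|\mu_j|^2$.

Now write $\lambda=p+iq$, $d=2j-n$ and $Q_0=6p^2+4pd+d^2+n^2-4$. Then $Q(\mu_j)=Q_0-6q^2+iq(12p+4d)$, and
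$$|Q(\mu_j)|^2-9|\mu_j|^4=\big[Q_0^2-9(p+d)^4\big]+\big[54p^2+12pd-14d^2-12(n^2-4)\big]q^2+27q^4.$$
We have $|d|\le n-2$ and $n\le|p|$, so the second bracket exceeds $16p^2$. The first is positive because
$$Q_0-3(p+d)^2=(3p+d)(p-d)+(n^2-4-d^2)>0.$$
Thus $|Q(\mu_j)|>3|\mu_j|^2$, a contradiction.

(ii) By (i), $\alpha=0$. Suppose $\beta\neq0$. By Lemma 1, a basis of solutions consists of $1$ and the modes of [8],
$$e^{\mu\xi}(\mu-2\tanh\xi),\qquad\mu^3-4\mu+\beta=0,$$
with the $\mu$ derivative added at a double root. Since $\mu\ne0,\pm2$, each basis element has the same leading exponent at both ends. Every nonzero combination then has $\mu_-\le\mu_+$.

Hence $\beta=0$, and $S'''+(6\operatorname{sech}^2\xi-4)S'$ is constant. Since $\mu_+<\mu_-$, the function $S$ decays exponentially at one end at least, so the constant is zero. The solutions of this second-order equation for $S'$ that decay at an end are the multiples of $\operatorname{sech}^2\xi$. The claim follows. ∎

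Thus no nonzero meromorphic solution of (15) is bounded when $\alpha\neq0$. Bounded solutions nevertheless exist. Take $\xi_0=0$, $\eta=i\ell$ and $\beta=i\Omega$, with $\ell\ne0$ and $\Omega$ real. If $S(-\xi)=\overline{S(\xi)}$, then
$$A=\kappa^2\operatorname{sech}^2\xi+a\operatorname{Im}\big[S(\xi)e^{i(\ell Y+\Omega\kappa^3t)}\big]\tag{17}$$
solves (2) for every amplitude $a$.

**Theorem 1.** *For every real $\ell\ne0$ there is a symmetry breaking solution (17) with $S$ bounded and nonzero. For $\sigma^2<0$, $S$ can be chosen to decay exponentially at both ends. No such $S$ is meromorphic in $\mathbb C$.*

*Proof.* The last statement follows from Lemma 2(i).

Let $\sigma^2>0$, so that $\alpha<0$, and take $\Omega=0$. Then $P$ has one positive root, one negative root and two distinct imaginary roots. The real odd solutions of (15) form a two-dimensional space, and one real linear condition removes the growth at $+\infty$. Take $S$ to be $i$ times a nonzero solution satisfying this condition.

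Let $\sigma^2<0$, so that $\alpha>0$. The left side of (15) defines a self-adjoint operator $H_\Omega$ on $L^2(\mathbb R)$. By Weyl's theorem, its essential spectrum is the range of the symbol $k^4+4k^2+\alpha-\Omega k$. Let $\Omega_*$ be the first positive $\Omega$ for which the symbol has a real zero. This zero $k_*>0$ is double.

The bottom $E(\Omega)$ of the spectrum is a finite infimum of affine functions of $\Omega$, so it is concave and continuous. Integration by parts gives
$$\langle S,H_0S\rangle=\int\big(|S''+2\tanh\xi\,S'|^2+\alpha|S|^2\big)\,d\xi,$$
so $E(0)>0$. For $S=e^{ik_*\xi-\delta^2\xi^2}$, the constant coefficient part of $\langle S,H_{\Omega_*}S\rangle$ is $O(\delta)$. The remaining part, $-6\int\operatorname{sech}^2\xi\,|S'|^2d\xi$, tends to $-12k_*^2$ as $\delta\to0$. Thus $E(\Omega_*)<0$.

Hence $E(\Omega)=0$ for some $\Omega\in(0,\Omega_*)$. There $0$ lies below the essential spectrum and is an eigenvalue. The eigenfunctions decay exponentially because $P$ has no imaginary root. The antilinear involution $S\mapsto\overline{S(-\xi)}$ commutes with $H_\Omega$, so it fixes some eigenfunction. ∎

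### C. Completeness of the symmetry breaking multi-solitons

Throughout this subsection $w$ is a line-soliton background. We first remove the freedom in the denominator.

**Lemma 3.** *A bounded Hirota-type solution of (5) has the form $b(t)+G/F^m$, with $b$ bounded and $G$ an exponential polynomial. As $x\to+\infty$, $G/F^m$ approaches, exponentially fast, a finite sum of plane waves $ce^{i(kx+ly+\omega t)}$ with $k,l,\omega$ real and $k\neq0$.*

We call this sum the *tail*.

*Proof.* Choose a $\mathbb Z$-basis $L_1,\dots,L_r$ of the group generated by all the exponents in $s$ and $F$. The ring $\mathbb C[x,y,t,e^{\pm L_1},\dots,e^{\pm L_r}]$ has unique factorization. If an element $\pi$ divides $\pi_x$, comparison of degrees gives $\pi_x=c\pi$ with $c$ constant. Then $\pi$ is independent of $x$ after multiplication by a unit. The same holds for $y$.

Let $\pi$ be a prime not dividing $F$, at which $s$ has a pole of order $d>0$. If $\pi\nmid\pi_x$, then $s_{xxxx}$ is the only term of (5) with a pole of order $d+4$, which is impossible. So we may take $\pi_x=0$. If $\pi\nmid\pi_y$, then $\sigma^2s_{yy}$ is the only term with a pole of order $d+2$, which is again impossible. Hence $s=G_0/(F^mH(t))$.

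Expand $1/F^m$ about the term that dominates as $x\to+\infty$. This gives
$$s=\sum c_{kl}(x,y,t)e^{kx+ly},$$
with $c_{kl}$ polynomial in $x,y$, and with finitely many terms above any given level of $\operatorname{Re}k$. Apply (E) in $x$ and then in $\pm y$. It shows that the terms with $\operatorname{Re}k\ge0$ have imaginary $k,l$ and bounded coefficients $c_{kl}(t)$.

The expansion of $w$ contains only negative $k$. So these terms satisfy $kc_{kl}'+(k^4+\sigma^2l^2)c_{kl}=0$. They are therefore $b(t)=c_{00}$ and plane waves with $k\ne0$.

For $k\neq0$, the operator $\partial_x+k$ is invertible on polynomials. So (5) gives a finite linear system of ordinary differential equations in $t$ for $c_{kl}$, with constant coefficients. The forcing comes from terms with larger $\operatorname{Re}k$, and $b$ does not enter it. By induction, every such $c_{kl}$ is an exponential polynomial. Finally, $F^m(s-b)$ contains only finitely many $e^{kx+ly}$, so it is an exponential polynomial. ∎

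For a nonzero solution $s=G/F^m$, define
$$h=h_G-mh_F,\qquad s_{\mathbf v}=G_{\mathbf v}/F_{\mathbf v}^m.$$
Neither depends on the choice of $m$. The function $h$ is continuous, piecewise affine, and convex on each cell. Write $\partial^\pm h$ for its right and left derivatives in $v_1$.

Clear denominators in (5) and collect the terms of highest weight. This shows that $s_{\mathbf v}$ solves (5) over the background $(\ln F_{\mathbf v})_{xx}$.

At an interior point of an edge, that background is (9), and
$$s_{\mathbf v}=\sum_{\beta,\eta}e^{\beta\kappa^3t+\eta Y}\,\Pi_{\beta\eta}(t,Y,\xi).$$
Here each $\Pi_{\beta\eta}\ne0$ is a polynomial in $t,Y$, whose coefficients are exponential polynomials in $\xi$ divided by $\cosh^m\xi$. The coefficient $S$ of any monomial of highest degree is a meromorphic solution of (15). The exponents in the numerator of $S$ come from terms of $G_{\mathbf v}$, so
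$$h(\mathbf v)=\operatorname{Re}\big(\beta\kappa^3+\eta Y(\mathbf v)\big),\qquad\partial^-h(\mathbf v)\le\kappa\mu_-(S),\qquad\kappa\mu_+(S)\le\partial^+h(\mathbf v).\tag{18}$$
The one-sided derivatives of $h$ along the edge, parametrized by $v_2$, are the extreme values of $\operatorname{Re}\eta$.

**Lemma 4.** *At an interior point $\mathbf v$ of an edge:*

*(a) If $\partial^+h\le0$, then every $\eta$ is zero, and $h$ has zero derivative along the edge.*

*(b) If $h\neq0$, then $\partial^-h\le\partial^+h$.*

*(c) If $s$ is bounded, $h=0$ and $\partial^+h<0$, then $s_{\mathbf v}$ is a nonzero multiple of $1-\tanh\xi$.*

*Proof.* Part (a) follows from (18) and Lemma 2(i).

If $\partial^-h>\partial^+h$, then $\mu_+<\mu_-$. Lemma 2(ii) gives $\beta=\eta=0$, so $h=0$. This proves (b).

For (c), fix $\mathbf x\in\mathbb R^3$. Since $h(\mathbf v)=0$, the function $R\mapsto s_{\mathbf v}(\mathbf x+R\mathbf v)$ is an exponential polynomial with imaginary exponents. It differs from $s(\mathbf x+R\mathbf v)$ by $o(1)$ as $R\to+\infty$. By (E), $|s_{\mathbf v}|\le\sup|s|$.

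Applying (E) in $\pm t$ and $\pm Y$, we see that each $\Pi_{\beta\eta}$ is a bounded function $S(\xi)$ alone. It has $\mu_+<0\le\mu_-$, and Lemma 2(ii) completes the proof. ∎

**Theorem 2.** *Let $s$ be a bounded Hirota-type solution of (5) over a line-soliton background.*

*(1) If the background is non-parallel, then $s=a(\ln F)_x+b(t)$ with $a$ constant.*

*(2) If $F$ is given by (11), then $s$ is a function $b(t)$ plus a finite linear combination of $s_1,\dots,s_N$ and the $R_k$.*

*Consequently, for $\hat fF=F$, the bounded Hirota-type solutions of (2) with even part $(\ln F)_{xx}$ are exactly (3) plus $b(t)$ in case (1), and (14) in case (2). Here $b$ is any bounded odd function of Hirota type.*

The two cases include all the regular solitons (8).

*Proof.* By Lemma 3 we may take $s=G/F^m$. Let $C$ be the closed cell belonging to the term with $k=k_{\max}$. Moving to the right from any point of $C$ leads into its interior.

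Far to the right, the slope of $h$ in $v_1$ is the largest $\operatorname{Re}k$ in the expansion of $s$. Convexity on $C$ therefore gives $\partial^+h\le0$ on $C$. If the tail vanishes, we call $s$ *decaying*, and then $\partial^+h<0$ on $C$.

*Step 1: removing the tail.* The exponents of $F$ are real. Hence the terms of $G$ with a fixed value $(k'',l'')$ of $\operatorname{Im}(k,l)$ give a solution by themselves. This solution also has $\partial^+h\le0$ on $C$. On an edge of $C$ with slope $\rho$, it has $\operatorname{Im}\eta=l''-\rho k''$. Lemma 4(a) gives $l''=\rho k''$.

In case (1), the normals of the inequalities defining $C$ span the plane. So $C$ has a vertex $\mathbf v_0$, where two edges of different slopes meet. Thus $k''=l''=0$, and the tail vanishes.

In case (2), the tail is a combination of the waves $e^{2i(kX+4k^3t)}$. The tail of $R_k$ is this wave times $\prod_j(1+i\kappa_j/k)\neq0$. Subtracting multiples of the $R_k$ therefore makes $s$ decaying.

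*Step 2: the non-parallel case.* We claim that every nonzero decaying solution has $h(\mathbf v_0)=0$.

Suppose not. Choose a disc $D$ about $\mathbf v_0$ on which $h\ne0$, and which meets only the edges ending at $\mathbf v_0$. The piecewise affine function $h$ is convex in each cell. By Lemma 4(b) it is also convex across each edge in $D$, since no edge is horizontal. Hence $h$ is convex on $D$.

Every point sufficiently near $\mathbf v_0$ has a point of $C\cap D$ directly to its right. By convexity, $\partial^+h<0$ near $\mathbf v_0$. By Lemma 4(a), $h$ is then constant on an initial segment of every edge leaving $\mathbf v_0$.

These edges point along the outer normals of a convex polygon, namely the convex hull of the points $(k,l)$ of $F_{\mathbf v_0}$. So $\mathbf v_0$ is interior to the convex hull of the segments. The convex function $h$ thus has a local maximum at $\mathbf v_0$, and must be locally constant. This contradicts $\partial^+h<0$ and proves the claim.

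Now fix an interior point $\mathbf v$ of an edge of $C$ ending at $\mathbf v_0$. By Lemma 4(a), every nonzero decaying solution has $h(\mathbf v)=h(\mathbf v_0)=0$. If it is bounded, Lemma 4(c) shows that $s_{\mathbf v}$ is a nonzero multiple of $1-\tanh\xi$.

This applies in particular to $\tilde s=(\ln F)_x-k_{\max}$. Choose $a$ so that the leading parts at $\mathbf v$ cancel in $s-a\tilde s$. If this decaying solution were nonzero, it would have $h(\mathbf v)<0$. Hence $s=a\tilde s$, and (1) follows.

*Step 3: the parallel case.* The graph consists of $N$ parallel lines. Restrict $h$ to $v_2=0$, and let $s\neq0$ be bounded and decaying. Applying (E) to $e^{-Rmh_F(\mathbf v)}G(\mathbf x+R\mathbf v)$ gives $h\le0$. Since $h$ has negative slope far to the right, it cannot be convex on the whole line.

Call the rightmost soliton at which $\partial^-h>\partial^+h$ the *index* of $s$. There $h=0$ by Lemma 4(b). To its right, $h$ is convex and strictly decreasing. Lemma 4(c) therefore applies at the index.

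If $s$ and $\tilde s$ have the same index, choose $a$ to cancel their leading parts there. Then $s-a\tilde s$ either vanishes, or has $h<0$ at that soliton and everywhere to its right. In the second case its index lies further left. By elimination, the bounded decaying solutions form a space of dimension at most $N$.

The $N$ functions $s_n-e_n(\kappa_1,\dots,\kappa_N)$, $1\le n\le N$, are independent elements of this space. This proves (2).

The statement about the ABKP system follows by taking odd parts and using (12) and (13). ∎

Parts (1) and (2) do not involve the reflection, so they also apply to the model of [4] with $B=A(x,-y,t)$. If $w$ is even in $y$, so is $(\ln F)_x=k_{\max}-\int_x^\infty w\,dx$. In the parallel case, evenness forces $\rho=0$. Every solution $s$ listed in Theorem 2 is then even in $y$. Hence *no bounded Hirota-type $\hat P^y$ breaking solution exists over these solitons*, in agreement with the unsuccessful search reported in [4].

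### D. Symmetry breaking cnoidal waves

Let $w(\zeta)$, with $\zeta=X-ct$, be an even cnoidal wave:
$$w'^2=\mathcal C(w)=-4w^3+cw^2+c_1w+c_0.$$
Take any real $k$ with $w_*=c/4+k^2>\max w$. Since $\max w$ is the largest root of $\mathcal C$, the number $\gamma=\sqrt{-\mathcal C(w_*)}$ is real. Put
$$\psi=\sqrt{w_*-w}\;e^{i\Theta},\qquad\Theta=2\gamma t+\frac\gamma2\int_0^\zeta\frac{d\zeta'}{w_*-w(\zeta')}.$$
Then
$$\frac{\psi_X}{\psi}=\frac{w'-i\gamma}{2(w-w_*)},\qquad\psi_t=2i\gamma\psi-c\psi_X,$$
which gives the second equation of (10) with $z=ik$. The first follows from
$$\frac{\psi_{XX}}\psi=\frac{\mathcal C'(w)}{4(w-w_*)}-\frac{\mathcal C(w)-\mathcal C(w_*)}{4(w-w_*)^2}=\frac c4-w_*-2w=-k^2-2w.$$
Since $\Theta$ is odd under $\hat f$, Lemma 1 shows that
$$A=w+a\sqrt{w_*-w}\,\sin\big(\Theta+kX+4k^3t\big)\tag{19}$$
solves (2). These solutions are bounded and depend on the continuous parameter $k$. Their odd parts may be superposed freely.

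## V. Summary and discussion

The bounded Hirota-type symmetry breaking solutions of the ABKP system are now known over every regular real $N$-soliton (8), and over every invariant non-parallel line-soliton background. Parallel solitons carry the infinite-dimensional family (14). As soon as the soliton graph has a vertex, only the kink (3) and a function of time remain. The reason is Lemma 2: a meromorphic mode that varies exponentially or periodically along a soliton must grow on both sides of it.

Theorem 1 shows that bounded solutions outside the Hirota class already exist over one soliton. It proves their existence without giving a closed formula, and Lemma 2 excludes a meromorphic one.

Three questions are left open: a description of such non-meromorphic solutions over crossing solitons, completeness over lump and breather backgrounds, and completeness over cnoidal waves.
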